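\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Newton polygons of $q$-Ehrhart polynomials]{Newton polygons of $q$-Ehrhart polynomials of arbitrary lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-Ehrhart polynomial, Newton polygon, order polytope, $P$-partition, exact counting}
\subjclass[2020]{Primary: 52B20; Secondary: 06A07, 05A30, 68Q17}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\LL{\mathcal{L}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\order{\mathcal{O}}
\newcommand\maj{\operatorname{maj}}
\newcommand\des{\operatorname{des}}
\newcommand\mc{\operatorname{mc}}
\newcommand\NT{\mathrm{Newton}}
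\newcommand\qmin{q_{\min}}
\newcommand\qmax{q_{\max}}
\newcommand\CP{\mathsf{C}_{=}\mathsf{P}}

\begin{document}

\begin{abstract}
Kim and Song proved Chapoton's conjecture on the Newton polygon of the numerator of the $q$-Ehrhart polynomial of an order polytope. We extend this description of the shape to every lattice polytope and every admissible linear form, and we characterize, up to dilation, the left boundaries that occur. We find the left boundary explicitly for posets with arbitrary positive weights and arbitrary labelings. Finally, we show that computing the width of the polygon, which the conjecture leaves unspecified, is equivalent to a $\CP$-complete problem.
\end{abstract}

\maketitle

\section{Introduction}

The Ehrhart polynomial of a lattice polytope counts the lattice points in its dilations. Chapoton \cite{Chapoton} refined this count by recording the value of a linear form at each point. He obtained a polynomial in $x$ over $\QQ(q)$ and, for order polytopes, conjectured the shape of the Newton polygon of its numerator. Kim and Song \cite{KimSong} proved the conjecture. The goal of this paper is to describe this polygon for all lattice polytopes, and to settle the status of the one parameter that the conjecture does not predict.

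We begin with Chapoton's construction. Let $M\subset\RR^m$ be a lattice polytope of dimension $d\ge1$ with relative interior $M^\circ$, and let $\lambda$ be a linear form with integer coefficients. The pair $(M,\lambda)$ is \emph{generic} if $\lambda$ is not constant on any edge of $M$. It is \emph{admissible} if, in addition, $\lambda\ge0$ on $M$. For a bounded set $X\subset\RR^m$ and $n\in\ZZ$, put
\[
W(X,q)=\sum_{u\in X\cap\ZZ^m}q^{\lambda(u)},\qquad [n]_q=\frac{1-q^n}{1-q}.
\]

\begin{thm}[{Chapoton \cite[Theorems~3.1 and~3.5]{Chapoton}}]\label{thm:Chapoton}
For an admissible pair $(M,\lambda)$ there is $E(x)\in\QQ(q)[x]$ such that $E([n]_q)=W(nM,q)$ for all $n\ge0$. For $n\ge1$ we have $E([-n]_q)=(-1)^dW(nM^\circ,1/q)$.
\end{thm}

Write the \emph{$q$-Ehrhart polynomial} as $E(x)=N(q,x)/D(q)$, where $D(q)$ is the monic least common denominator of its coefficients. The \emph{Newton polygon} $\NT(N)$ is the convex hull of the points $(i,k)$ for which $q^ix^k$ occurs in $N$. For rational numbers $0\le s_1\le\dots\le s_H$ and an integer $h\ge\max(H,s_1+\dots+s_H)$, let $C(s_1,\dots,s_H;h)$ be the convex hull of
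\[
(0,0),\qquad (s_1+\dots+s_i,\,i)\quad(1\le i\le H),\qquad (h,H),\qquad (h-H,0).
\]
We call the $s_i$ the \emph{slopes} and $h$ the \emph{width} of this polygon. Thus slopes are measured as the change in $q$ per unit change in $x$.

For a poset $P$ on $\{1,\dots,m\}$, the \emph{order polytope} $\order(P)$ consists of the order-preserving maps $P\to[0,1]$. Let $\mc(i)$ and $\overline{\mc}(i)$ be the largest sizes of a chain with top element $i$ and with bottom element $i$, respectively.

\begin{thm}[Kim and Song \cite{KimSong}]\label{thm:KS}
Let $M=\order(P)$ and $\lambda=x_1+\dots+x_m$. Then $\NT(N)=C(s_1,\dots,s_m;h)$ for some $h$, where $s_1,\dots,s_m$ are the numbers $\overline{\mc}(i)$ in increasing order.
\end{thm}

The main theorem of \cite{KimSong} is the equivalent statement for $[m]_q!\,E(x)$, where $[m]_q!=[1]_q\cdots[m]_q$. Its proof minimizes $\maj(\pi)-k\des(\pi)$ over linear extensions $\pi$. For general polytopes, Beck and Kunze \cite{BeckKunze} used Brion's theorem to write $E(x)$ as a sum over vertices and to restrict the roots of $D(q)$. Van der Veen \cite{Veen} gave degree bounds for a related polynomial. We know of no earlier description of $\NT(N)$ beyond Theorem~\ref{thm:KS}, and of no earlier determination of $h$.

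We prove three things. First, $\NT(N)$ is a polygon $C(s_1,\dots,s_H;h)$ for every admissible pair. The slopes may now be fractions, but no positive integer below the largest slope is skipped, and up to dilation this is the only restriction on them. Second, the formula for the slopes in Theorem~\ref{thm:KS} extends to all positive linear forms, and it has a version for posets that are not naturally labeled. Third, we give a formula for the width in Theorem~\ref{thm:KS} and determine the complexity of evaluating it. It follows that the width has no efficiently checkable description like that of the slopes, unless the polynomial hierarchy collapses.

The paper is organized as follows. Section~\ref{sec:main} states the main results and deduces Theorem~\ref{thm:KS} from them. Section~\ref{sec:coeff} studies the expansion of $E(x)$ in powers of $1+(q-1)x$. Sections~\ref{sec:polytopes}, \ref{sec:posets} and~\ref{sec:width} contain the proofs for polytopes, for posets and for the width, respectively.

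\section{The main results}\label{sec:main}

In this section we state our four theorems. The first one applies to all admissible pairs. A lattice simplex is \emph{unimodular} if its vertices affinely generate all lattice points of its affine span.

\begin{thm}\label{thm:shape}
Let $(M,\lambda)$ be admissible, with $d=\dim M$, and let $\ell$ and $H$ be the minimum and maximum of $\lambda$ on $M$. Then
\[
\NT(N)=C(s_1,\dots,s_H;\,H+\deg D)
\]
for rational numbers $0\le s_1\le\dots\le s_H$ with the following properties.
\begin{enumerate}
\item We have $s_i=0$ if and only if $i\le\ell$.
\item Every positive integer $n\le s_H$ is one of the $s_i$.
\item We have $s_H\le d$, with equality if and only if $M$ is a unimodular simplex.
\item For every integer $n>s_H$, and in particular for $n=d+1$,
\[
s_1+\dots+s_H=nH-\max\{\lambda(u):u\in nM^\circ\cap\ZZ^m\}.
\]
\end{enumerate}
\end{thm}

For example, $M=[0,2]$ and $\lambda(u)=u$ give $E(x)=1+2qx+(q^2-q)x^2$, whose Newton polygon is $C(\frac12,\frac12;2)$. The next theorem is a converse to property~(2).

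\begin{thm}\label{thm:converse}
Let $0\le t_1\le\dots\le t_k$ be rational numbers with $t_k>0$. Suppose that every positive integer $n\le t_k$ occurs among them. Then for some $R\ge1$ there is an admissible pair whose slopes are $t_1,\dots,t_k$, each repeated $R$ times.
\end{thm}

We do not determine which sequences occur with $R=1$.

Our proofs use the variable $y=1+(q-1)x$, which equals $q^n$ at $x=[n]_q$. For $f\in\QQ(q)$, let $\qmin(f)$ be the order of $f$ at $q=0$, and let $\qmax(f)$ be the degree of its numerator minus that of its denominator. We set $\qmin(0)=\infty$ and $\qmax(0)=-\infty$.

\begin{defn}
Let $L=\sum_{j=\ell}^Hc_j(q)y^j$ with $c_j\in\QQ(q)$ and $c_\ell c_H\ne0$. The \emph{left boundary} of $L$ is the largest convex function $g$ on $[\ell,H]$ with $g(j)\le\qmin(c_j)$ for all $j$. We identify it with the path of points $(g(j),j)$. The \emph{slopes} of $L$ are the numbers $g(j)-g(j-1)$ for $\ell<j\le H$. A \emph{corner} is an endpoint of $[\ell,H]$ or a point where the slope changes.
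\end{defn}

At a corner $j$ we have $g(j)=\qmin(c_j)$. We will use the standard fact that the slopes of a product are those of its factors taken together.

Now let $P$ be any poset on $\{1,\dots,m\}$, and let $w_1,\dots,w_m$ be positive integers. A \emph{$P$-partition} is a map $\sigma:P\to\NN=\{0,1,\dots\}$ such that $i<_Pj$ implies $\sigma(i)\ge\sigma(j)$, with strict inequality if $i>j$. By Lemma~\ref{lem:ideals} below, there is a polynomial $L_{P,w}(q,y)$ in $y$ such that
\[
L_{P,w}(q,q^n)=\sum_{\sigma}q^{w_1\sigma(1)+\dots+w_m\sigma(m)}\qquad(n\ge0),
\]
where $\sigma$ runs over the $P$-partitions with all values at most $n$. A step $i<_Pj$ in a chain is an \emph{ascent} if $i<j$ and a \emph{descent} otherwise. Let $\alpha(i)$ be one more than the largest number of ascents in a chain with top element $i$. Let $\beta(i)$ be the largest number of descents in a chain with bottom element $i$.

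\begin{thm}\label{thm:posets}
The polynomials
\[
L_{P,w}(q,y)\qquad\text{and}\qquad \Pi=\prod_{i=1}^m\left(q^{w_i\beta(i)}-q^{w_i\alpha(i)}y^{w_i}\right)
\]
have the same left boundary. Their expansions at $q=0$ have the same coefficient at every lattice point of this boundary. In particular, the slopes of $L_{P,w}$ are the numbers $\alpha(i)-\beta(i)$, each repeated $w_i$ times.

For $M=\order(P)$ and $\lambda=w_1x_1+\dots+w_mx_m$, the slopes of $\NT(N)$ are the numbers $\overline{\mc}(i)$, each repeated $w_i$ times.
\end{thm}

Theorem~\ref{thm:KS} is the case $w_1=\dots=w_m=1$ of the last sentence.

It remains to consider the width in Theorem~\ref{thm:KS}. Suppose that $P$ is \emph{naturally labeled}, that is, $i<_Pj$ implies $i<j$. Let $\overline P$ be the dual poset, and let $h(P)$ be the width for $M=\order(\overline P)$ and $\lambda=x_1+\dots+x_m$. Let $\LL(P)$ be the set of linear extensions of $P$, written as permutations, and let $e(P)=|\LL(P)|$. Define
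\[
A_P(q,t)=\sum_{\pi\in\LL(P)}q^{\maj(\pi)}t^{\des(\pi)},
\]
where $\des(\pi)$ is the number and $\maj(\pi)$ the sum of the indices $i$ with $\pi_i>\pi_{i+1}$. Let $\nu_k(j)$ be the multiplicity of the cyclotomic polynomial $\Phi_k(q)$ in $A_P(q,q^{-j})$. We write $\varphi$ for Euler's function, and we let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one. Recall that $\CP$ is the class of problems that ask whether two $\#\mathsf P$ functions agree on the input.

\begin{thm}\label{thm:width}
For a naturally labeled poset $P$ on $\{1,\dots,m\}$, we have
\begin{equation}\label{eq:h}
h(P)=\binom{m+1}2-\sum_{k\ge2}\varphi(k)\min_{0\le j\le m}\Big(\nu_k(j)+\chi\big((j\bmod k)>(m\bmod k)\big)\Big),
\end{equation}
and the terms with $k>m$ vanish. Computing $h(P)$ from $P$ is equivalent, under polynomial-time Turing reductions, to a $\CP$-complete problem. In particular, it is $\mathsf{NP}$-hard. It cannot be done in polynomial time with an oracle from the polynomial hierarchy, unless the hierarchy collapses.
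\end{thm}

The use of such a collapse to rule out a combinatorial description follows Chan and Pak \cite{ChanPak}.

\section{Some properties of the coefficients}\label{sec:coeff}

In this section $(M,\lambda)$ is generic, $d=\dim M$, and $\ell$ and $H$ are the extreme values of $\lambda$ on $M$. By genericity, every face has a unique vertex at which $\lambda$ is largest. We call it the \emph{top vertex} of the face.

Following Chapoton \cite{Chapoton}, we triangulate $M$ by joining its top vertex to the facets that miss this vertex, these facets being triangulated recursively in the same way. Then the vertices $v_0,\dots,v_d$ of each $d$-simplex $S$ can be ordered so that the values $\lambda_i=\lambda(v_i)$ satisfy
\[
\lambda_0<\lambda_1<\dots<\lambda_d=H.
\]
The facet of $S$ opposite to $v_d$ lies in the boundary of $M$.

Fix a point $p\in M^\circ$ that is not in the affine span of any $(d-1)$-simplex. From each $d$-simplex $S$ remove the facets whose affine spans separate $S$ from $p$. The resulting half-open simplices partition $M$; see \cite[Section~5.3]{BeckSanyal}. Facets in the boundary of $M$ are never removed, and the simplex $S_0$ containing $p$ is the only one that keeps all its facets. A \emph{box point} of $S$ is a lattice point
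\[
(u,k)=\sum_{j=0}^dt_j(v_j,1),
\]
where $0<t_j\le1$ if the facet opposite to $v_j$ is removed, and $0\le t_j<1$ otherwise. Since $t_d<1$, we have $0\le k\le d$. For a box point and $0\le i\le d$, put
\[
T_i=\frac{q^{\lambda(u)-k\lambda_i}}{\prod_{j\ne i}(1-q^{\lambda_j-\lambda_i})}.
\]

\begin{lem}\label{lem:expansion}
Define
\[
L(q,y)=\sum_{j=\ell}^Hc_j(q)y^j=\sum_S\sum_{(u,k)}\sum_{i=0}^dT_i\,y^{\lambda_i},
\]
where $(u,k)$ runs over the box points of $S$. Then $L(q,q^n)=W(nM,q)$ for all $n\ge0$. Hence $E(x)=L(q,1+(q-1)x)$ if $(M,\lambda)$ is admissible.
\end{lem}
\begin{proof}
Each lattice point in the cone over a half-open simplex is uniquely a box point plus a nonnegative integer combination of the $(v_j,1)$. Therefore
\[
\sum_{n\ge0}W(nM,q)z^n=\sum_S\sum_{(u,k)}\frac{q^{\lambda(u)}z^k}{\prod_{j=0}^d(1-q^{\lambda_j}z)}.
\]
As $k\le d$ and the $\lambda_j$ are distinct, each summand equals $\sum_iT_i/(1-q^{\lambda_i}z)$.
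\end{proof}

The lowest coefficient in the expansion of $T_i$ at $q=0$ is $(-1)^i$, and
\begin{align}
\qmin(T_i)&=\lambda(u)-k\lambda_i+\sum_{j<i}(\lambda_i-\lambda_j),\label{eq:Tmin}\\
\qmax(T_i)&=-\sum_{j>i}(1-t_j)(\lambda_j-\lambda_i)-\sum_{j<i}t_j(\lambda_i-\lambda_j).\label{eq:Tmax}
\end{align}

\begin{lem}\label{lem:ends}
We have $\qmax(c_j)<0$ for $j<H$, and $\qmax(c_H)=0$. We also have $\qmin(c_j)>0$ for $j>\ell$, and $\qmin(c_\ell)=0$.
\end{lem}
\begin{proof}
Since $t_d<1$, the right side of \eqref{eq:Tmax} is negative for $i<d$. This proves the first claim. The second follows from $\sum_jc_j=L(q,1)=1$. The Laurent polynomial attached to $(M,-\lambda)$ is $L(1/q,1/y)$, because the two agree at every $y=q^n$ with $n\ge0$. Applying the first two claims to it gives the other two.
\end{proof}

By Lemma~\ref{lem:ends}, the left boundary $g$ of $L$ satisfies $g(\ell)=0$, and all its slopes are positive.

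\begin{prop}\label{prop:transfer}
If $(M,\lambda)$ is admissible, then $\NT(N)=C(s_1,\dots,s_H;H+\deg D)$, where $s_1=\dots=s_\ell=0$ and $s_{\ell+1},\dots,s_H$ are the slopes of $L$.
\end{prop}
\begin{proof}
For $0\le k\le H$, the coefficient of $x^k$ in $E(x)$ is
\[
e_k=(q-1)^k\sum_{j}\binom jkc_j.
\]
Lemma~\ref{lem:ends} gives $\qmax(e_k)=k$ for all $k$, and $\qmin(e_k)=0$ for $k\le\ell$. Let $k>\ell$. Since $g$ is strictly increasing, $\qmin(c_j)\ge g(j)>g(k)$ for all $j>k$. Thus $\qmin(e_k)\ge g(k)$, with equality if $k$ is a corner.

No $e_k$ has a pole at $q=0$, so $D(0)\ne0$. Hence the smallest and largest exponents of $q$ in $De_k$ are $\qmin(e_k)$ and $k+\deg D$. Taking the convex hull gives the result.
\end{proof}

\section{Proofs of Theorems~\ref{thm:shape} and~\ref{thm:converse}}\label{sec:polytopes}

We keep the notation of Section~\ref{sec:coeff} and put $a=\qmin(c_H)$, which is the sum of the slopes.

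\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The shape of the polygon and part (1) follow from Proposition~\ref{prop:transfer}.

We prove (2) and (4) together. For $n\ge1$, let $\mu(n)$ be the maximum of $\lambda$ on $nM^\circ\cap\ZZ^m$, with $\mu(n)=-\infty$ if this set is empty. By Theorem~\ref{thm:Chapoton},
\[
\mu(n)=-\qmin\big(L(q,q^{-n})\big).
\]
Suppose that $n$ is not a slope. Then $nj-\qmin(c_j)$ attains its maximum at exactly one $j$, so this maximum is $\mu(n)$. It follows that
\[
\mu(n)=nH-a\quad\text{if }n>s_H,\qquad \mu(n)>nH-a\quad\text{if }n<s_H.
\]
The first case is (4). Translation by the top vertex maps $nM^\circ$ into $(n+1)M^\circ$, so $\mu(n)-nH$ is weakly increasing in $n$. It equals $-a$ for large $n$, and therefore never exceeds $-a$. Thus the second case cannot occur, which proves (2).

We turn to (3). The coefficient $c_H$ is the sum of all terms $T_d$, and each of them has lowest coefficient $(-1)^d$. Hence $a$ is the minimum, over all box points, of
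\begin{equation}\label{eq:Td}
\qmin(T_d)=\sum_{j<d}(1-t_j)(H-\lambda_j).
\end{equation}
By \eqref{eq:Tmin},
\begin{equation}\label{eq:step}
\qmin(T_i)-\qmin(T_{i-1})=(i-k)(\lambda_i-\lambda_{i-1}).
\end{equation}
Since $i-k\le d$, we obtain
\begin{equation}\label{eq:bound}
\qmin(T_i)\ge\qmin(T_d)-d(H-\lambda_i)\ge a-d(H-\lambda_i).
\end{equation}
So $\qmin(c_j)\ge a-d(H-j)$ for all $j$, which means that $s_H\le d$.

Suppose that $s_H=d$. Then both inequalities in \eqref{eq:bound} are equalities for some box point and some $i<d$. By \eqref{eq:step} this forces $k=0$. So the box point is the origin, its simplex is $S_0$, and $a$ is the sum of $H-\lambda(v)$ over the vertices $v$ of $S_0$.

If $S_0$ is not unimodular, it has a nonzero box point. This point has $t_j>0$ for some $j<d$, so \eqref{eq:Td} is less than $a$, a contradiction. If $S_0\ne M$, then $S_0$ shares a facet $F$ with another simplex $S$. This facet contains the top vertex and is removed from $S$. Take the box point of $S$ with $t_j=1$ for the removed facets and $t_j=0$ for the others. Then \eqref{eq:Td} is at most the sum of $H-\lambda(v)$ over the vertices $v$ of $F$, which is again less than $a$. Hence $M$ is a unimodular simplex.

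Conversely, for a unimodular simplex the origin is the only box point. By \eqref{eq:step}, the slopes of $L$ are $1,\dots,d$, where $i$ has multiplicity $\lambda_i-\lambda_{i-1}$.
\end{proof}

For Theorem~\ref{thm:converse} we need some operations on generic pairs. A lattice translation multiplies $L$ by a power of $y$ and preserves its slopes.

\begin{lem}\label{lem:operations}
Let $r$ be a positive integer.
\begin{enumerate}
\item For the product of two polytopes with the sum of their linear forms, the slopes of $L$ are those of the two factors taken together.
\item Replacing $\lambda$ by $r\lambda$ multiplies the multiplicity of every slope by $r$.
\item Replacing $M$ by $rM$ divides every slope by $r$ and multiplies its multiplicity by $r$.
\item Suppose that $\ell=0$. Let $M'$ be the convex hull of $M\times\{1\}$ and the origin, and let $\lambda'(u,z)=\lambda(u)+z$. Then the slopes of $(M',\lambda')$ are $1,s_1+1,\dots,s_H+1$.
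\end{enumerate}
\end{lem}
\begin{proof}
In the first three cases the new Laurent polynomial is the product of the old ones, $L(q^r,y^r)$ and $L(q,y^r)$, respectively. In the last case,
\[
W(nM',q)=\sum_{i=0}^nq^iW(iM,q)=\sum_jc_j\frac{1-q^{(j+1)(n+1)}}{1-q^{j+1}}.
\]
So the new coefficients satisfy $\qmin(c'_{j+1})=\qmin(c_j)+j+1$, and $\qmin(c'_0)=0$ by Lemma~\ref{lem:ends}.
\end{proof}

\begin{lem}\label{lem:single}
For every rational $0<t\le1$ there is a generic pair for which all slopes of $L$ equal $t$.
\end{lem}
\begin{proof}
We have $\frac12<t\lfloor1/t\rfloor\le1$, so by Lemma~\ref{lem:operations}(3) we may assume that $t>\frac12$. For $t=1$ take the unit segment. Now let $t=b/c<1$ with $b,c$ positive integers. For a large integer $r$, the number $r(2b-c)$ is a sum of distinct positive integers less than $r(c-b)$. Hence, for some $d$, there are integers
\[
-r(c-b)=\lambda_0<\lambda_1<\dots<\lambda_{d-1}<0<\lambda_d=rb
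\]
with sum zero. Let $v_1,\dots,v_d$ be the unit vectors of $\RR^d$, and let $v_0=-v_1-\dots-v_d$. Let $M$ be their convex hull, and define $\lambda$ by $\lambda(v_i)=\lambda_i$.

The box points are $(0,k)$ for $0\le k\le d$. By \eqref{eq:Tmin}, we have $\qmin(c_{\lambda_i})\ge\lambda_i-\lambda_0$ for $i<d$, and $\qmin(c_{\lambda_d})=\lambda_d=t(\lambda_d-\lambda_0)$. Since $t<1$, the left boundary is a single segment of slope $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $t_i$ is not an integer. Apply Lemma~\ref{lem:single} to $t_i-\lfloor t_i\rfloor$, rescale $\lambda$, translate so that $\ell=0$, and apply Lemma~\ref{lem:operations}(4) a total of $\lfloor t_i\rfloor$ times. For every sufficiently divisible $R$, this gives a pair in which $t_i$ is a slope $R$ times, each of $1,\dots,\lfloor t_i\rfloor$ is a slope once, and there are no other slopes.

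Choose one $R>k$ that works for all such $i$, and take the product of these pairs. Each integer $1\le n\le t_k$ now occurs at most $k$ times and is required at least $R$ times. By the end of the proof of Theorem~\ref{thm:shape}, a unimodular simplex of dimension $\lfloor t_k\rfloor$ can have any prescribed positive multiplicities for these integers. So one more factor supplies the missing ones; it is omitted if $t_k<1$. Finally, a product with a point sets $\ell$ equal to the required number of zero slopes.
\end{proof}

\begin{rem}
Lemma~\ref{lem:expansion} determines the slopes of any pair through a signed sum. For simple polytopes one can often avoid the signs. By \cite[Theorem~2]{BeckKunze}, $c_j$ is the sum, over the vertices $v$ with $\lambda(v)=j$, of the generating functions of the cones spanned by the edge directions at $v$. Let $g_1,\dots,g_d$ be these directions, and let $\iota(v)$ be the number of them with $\lambda(g_i)<0$. Expanded at $q=0$, the term of $v$ is $(-1)^{\iota(v)}\sum q^{\lambda(u)}$. Here $u=\sum t_ig_i$ runs over the lattice points with $t_i<0$ when $\lambda(g_i)<0$ and $t_i\ge0$ otherwise. Let $a_v$ be the smallest exponent in this sum. If vertices with the same value of $\lambda$ have the same parity of $\iota$, as they do in every polygon, then the left boundary of $L$ is that of the convex hull of the points $(a_v,\lambda(v))$.

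The parity condition cannot be dropped. Let $\lambda=x_1+x_3$, and let $M$ be the region $0\le x_3\le2+2x_1-x_2$ over the triangle with vertices $(0,0)$, $(1,2)$, $(2,1)$. The six points are $(0,0)$, $(1,1)$, $(1,2)$, $(1,2)$, $(2,3)$, $(4,7)$, and their hull has a corner at $(1,2)$. But the two lowest terms there are $q$ and $-q$, and all seven slopes equal $4/7$.
\end{rem}

\section{Proof of Theorem~\ref{thm:posets}}\label{sec:posets}

In this section $P$ is an arbitrary poset on $\{1,\dots,m\}$. For $I\subseteq P$ put $w(I)=\sum_{i\in I}w_i$. Let $G_I(q)$ be the sum of $q^{\sum w_i\sigma(i)}$ over the partitions $\sigma$ of the subposet $I$, with its inherited labels. Let $G^*_I(q)$ be the corresponding sum over the maps $\tau:I\to\{1,2,\dots\}$ such that $i<_Pj$ implies $\tau(i)\le\tau(j)$, with strict inequality if $i<j$. Both series are rational functions, by the decomposition according to linear extensions \cite[Section~3.15]{EC1}.

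The next lemma is a specialization of the antipode formula for $P$-partitions (see \cite{MR}). We give a direct proof.

\begin{lem}\label{lem:ideals}
We have
\[
L_{P,w}(q,y)=\sum_I(-1)^{|I|}\,G^*_I(q)\,G_{P\setminus I}(q)\,y^{w(I)},
\]
where $I$ runs over the order ideals of $P$.
\end{lem}
\begin{proof}
Put $y=q^n$. For a map $\sigma:P\to\NN$, write $i\prec j$ if $\sigma(i)>\sigma(j)$, or if $\sigma(i)=\sigma(j)$ and $i<j$. This is a total order. Setting $\sigma=n+\tau$ on $I$, we see that the right side is the sum of $(-1)^{|I|}q^{\sum w_i\sigma(i)}$ over the pairs $(I,\sigma)$ such that $I$ is an ideal and
\begin{itemize}
\item $\sigma>n$ on $I$,
\item $j\prec i$ whenever $i<_Pj$ and $i,j\in I$,
\item $i\prec j$ whenever $i<_Pj$ and $i,j\notin I$.
\end{itemize}
Suppose that $\max\sigma>n$, and let $z$ be the first element in the order $\prec$. If $z\in I$, then $z$ is maximal in $I$. If $z\notin I$, then $z$ is minimal in $P\setminus I$. In either case, moving $z$ to the other side preserves all the conditions and changes the sign. The pairs that survive this involution have $\max\sigma\le n$ and $I=\emptyset$. They are exactly the $P$-partitions with values at most $n$.
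\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
Let $i<_Pj$. If $i<j$, then $\alpha(j)>\alpha(i)$ and $\beta(i)\ge\beta(j)$. If $i>j$, then $\alpha(j)\ge\alpha(i)$ and $\beta(i)>\beta(j)$. Thus $\gamma=\alpha-\beta$ is strictly increasing on $P$.

Let $I$ be an ideal. The restrictions of $\alpha$ to $I$ and of $\beta$ to $P\setminus I$ are the pointwise smallest maps counted by $G^*_I$ and $G_{P\setminus I}$. Since the weights are positive,
\[
G^*_IG_{P\setminus I}=q^{a_I}(1+O(q)),\qquad a_I=\sum_{i\in I}w_i\alpha(i)+\sum_{i\notin I}w_i\beta(i).
\]
On the other hand, $\Pi=\sum_I(-1)^{|I|}q^{a_I}y^{w(I)}$, where now $I$ runs over all subsets of $P$. For real $s$,
\[
a_I-s\,w(I)=a_\emptyset+\sum_{i\in I}w_i(\gamma(i)-s),
\]
and this is smallest exactly when $\{\gamma<s\}\subseteq I\subseteq\{\gamma\le s\}$. If $s$ is not a value of $\gamma$, the minimizer is unique. So all the points $(a_I,w(I))$ lie on or to the right of the left boundary of $\Pi$, and those on it come from such minimizers.

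Every minimizer is an ideal, because $\gamma$ is strictly increasing. By Lemma~\ref{lem:ideals}, every monomial of $L_{P,w}-\Pi$ therefore lies strictly to the right of the boundary. This proves the first paragraph of the theorem.

For the last statement, relabel so that $\overline P$ is naturally labeled. The pair $(\order(P),\lambda)$ is admissible, since the endpoints of an edge are indicator vectors of nested sets. The lattice points of $n\order(P)$ are the $\overline P$-partitions with values at most $n$. For $\overline P$ we have $\beta=0$ and $\alpha=\overline{\mc}_P$. Now apply Proposition~\ref{prop:transfer}.
\end{proof}

\section{Proof of Theorem~\ref{thm:width}}\label{sec:width}

In this section all posets are naturally labeled. We write $\mathbf n$ for the chain with $n$ elements, and $P\oplus Q$ for the ordinal sum with $P$ below $Q$. By the theory of $P$-partitions (see \cite[Lemma~2.1]{KimSong}),
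\begin{equation}\label{eq:series}
\sum_{n\ge0}W(n\order(\overline P),q)t^n=\frac{A_P(q,t)}{(1-t)(1-qt)\cdots(1-q^mt)}.
\end{equation}
In particular $A_P$ does not depend on the natural labeling. From its definition,
\begin{equation}\label{eq:ordinal}
A_{P\oplus Q}(q,t)=A_P(q,t)\,A_Q(q,q^{|P|}t).
\end{equation}

\begin{prop}\label{prop:formula}
Formula \eqref{eq:h} holds, and its terms with $k>m$ vanish. Moreover, $h(P)$ can be computed in polynomial time with an oracle for $\CP$.
\end{prop}
\begin{proof}
Partial fractions in \eqref{eq:series} give
\[
c_j=\frac{A_P(q,q^{-j})}{\prod_{0\le i\le m,\ i\ne j}(1-q^{i-j})}.
\]
We know from \cite[Section~2]{KimSong} that $D(q)$ divides $[m]_q!$. Let $k\ge2$. Since $q-1$ is prime to $\Phi_k$, the multiplicity of $\Phi_k$ in $D$ can be read from the coefficients in $y$ instead of those in $x$. Using $\sum_jc_j=1$, we see that it equals
\[
\max_{0\le j\le m}\left(\Big\lfloor\frac jk\Big\rfloor+\Big\lfloor\frac{m-j}k\Big\rfloor-\nu_k(j)\right)=\Big\lfloor\frac mk\Big\rfloor-\delta_k,
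\]
where $\delta_k$ is the minimum in \eqref{eq:h}. Thus $0\le\delta_k\le\lfloor m/k\rfloor$. The formula follows from $h(P)=m+\deg D$ and $\sum_{k\ge2}\varphi(k)\lfloor m/k\rfloor=\deg[m]_q!=\binom m2$.

To evaluate it, we only need to decide whether $\Phi_k^r$ divides $q^{jm}A_P(q,q^{-j})$ for $j,k,r\le m$. Each coefficient of the remainder is a sum over $\pi\in\LL(P)$ of integers computable in polynomial time. Whether such a sum vanishes is a question in $\CP$.
\end{proof}

The rest of this section proves the reduction in the other direction. Let $\zeta=e^{2\pi i/3}$.

\begin{defn}
A \emph{gadget} is a nonempty poset $G$ such that $3$ divides $|G|$ and $A_G(\zeta,1)\ne0$. Its \emph{value} is $\kappa(G)=A_G(\zeta,\zeta^{-1})/A_G(\zeta,1)$.
\end{defn}

We first show that the width detects whether a value is zero. We then build gadgets whose values encode counting problems.

\begin{lem}\label{lem:decode}
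With an oracle for $h$, one can decide in polynomial time whether a given gadget $G$ has $\kappa(G)=0$.
\end{lem}
\begin{proof}
Let $P=\mathbf2\oplus G$ and $m=|P|$. For $k\ge2$, let $b_k=\min_{j\ge0}\nu_k(j)$, and let $r_k\in\{0,\dots,k-1\}$ be the least residue modulo $k$ of a minimizer $j$. By \eqref{eq:ordinal}, $A_P(q,t)=A_G(q,q^2t)$. Hence $\nu_3(2)=0$ and $b_3=0$, and $r_3=0$ if and only if $\kappa(G)\ne0$. So it suffices to find $r_3$.

We claim that the minimum of $\nu_k$ on each residue class modulo $k$ is attained at some $j<km$. Indeed, $A_P$ has degree less than $m$ in $t$. So for $0\le r<k$ and $J\ge m$, Lagrange interpolation gives
\[
A_P(q,q^{-r-kJ})=\sum_{i=0}^{m-1}A_P(q,q^{-r-ki})\prod_{\substack{0\le i'<m\\ i'\ne i}}\frac{q^{-kJ}-q^{-ki'}}{q^{-ki}-q^{-ki'}}.
\]
Every numerator and denominator in the product contains $\Phi_k$ exactly once, and the claim follows.

Put $K=m^4$. If $k>K$, then $\varphi(k)\ge\sqrt{k/2}>\binom m2\ge\deg A_P(q,1)$, so $\nu_k(0)=0$. For $n\ge Km$, let $P_n$ be $P$ with a chain of $n-m$ elements placed on top. Then $A_{P_n}=A_P$, and \eqref{eq:h} together with the claim gives
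\begin{equation}\label{eq:periodic}
\binom{n+1}2-h(P_n)=\sum_{k=2}^K\varphi(k)\big(b_k+f_{k,r_k}(n)\big),
\end{equation}
where $f_{k,r}(n)=\chi((n\bmod k)<r)$. We query the left side for $Km\le n\le Km+K^2$, and we find $r_K,r_{K-1},\dots,r_3$ in turn.

Suppose that $r_i$ is known for all $i>k$, and subtract the terms $\varphi(i)f_{i,r_i}$ for these $i$ from \eqref{eq:periodic}. Apply $\Theta=\prod_{i=1}^{k-1}(\mathsf S^i-1)$, where $\mathsf S$ is the shift $n\mapsto n+1$. This operator kills the constants and all functions of period less than $k$. We are left with $\varphi(k)\Theta f_{k,r_k}$, which we know at $k$ consecutive arguments.

For $0\le r<r'<k$, the function $f_{k,r'}-f_{k,r}$ is the indicator of a proper nonempty interval of residues. So its Fourier coefficient at a primitive $k$th root of unity is nonzero, and $\Theta$ multiplies this coefficient by a nonzero number. Hence the $k$-periodic functions $\Theta f_{k,r}$, $0\le r<k$, are distinct, and a comparison identifies $r_k$.
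\end{proof}

To compute values we cut linear extensions into blocks, as Stanley \cite{StanleyBalanced} did at $q=-1$. Let $|G|=3n$ and $\epsilon\in\{0,1\}$. An \emph{$\epsilon$-tiling} of $G$ is an ordered partition $(B_1,B_2,\dots)$ of $G$ such that every $B_1\cup\dots\cup B_i$ is an ideal. The block sizes are $3,\dots,3$ if $\epsilon=0$, and $1,3,\dots,3,2$ if $\epsilon=1$. In $A_G(\zeta,\zeta^{-\epsilon})$ a descent at position $i$ has weight $\zeta^{i-\epsilon}$, which is $1$ at the cuts between blocks. Therefore
\begin{equation}\label{eq:tiling}
A_G(\zeta,\zeta^{-\epsilon})=\sum_{\epsilon\text{-tilings}}\ \prod_iA_{B_i}(\zeta,1).
\end{equation}
A chain has weight $1$, and a disconnected block of size $3$ has weight $0$. So we consider only tilings whose blocks of size $3$ are connected.

Let $\Lambda$ and $V$ be the three-element posets, other than the chain, with a greatest and with a least element, respectively. We have $A_\Lambda=1+qt$ and $A_V=1+q^2t$. Their weights as blocks are $1+\zeta$ and $1+\zeta^2$, and
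\[
\kappa(\mathbf3)=1,\qquad\kappa(\Lambda)=-2\zeta,\qquad\kappa(V)=\zeta.
\]

\begin{lem}\label{lem:ring}
If $G$ and $G'$ are gadgets, then so is $G\oplus G'$, and its value is $\kappa(G)\kappa(G')$. Given gadgets $G_i$ and numbers $z_i\in\ZZ[\zeta]$, not all zero, one can construct in polynomial time a gadget $G$ and a positive integer $k$ with $k\,\kappa(G)=\sum_iz_i\kappa(G_i)$.
\end{lem}
\begin{proof}
The first statement follows from \eqref{eq:ordinal}.

Next, let $G$ be the disjoint union of $k$ gadgets $G_1,\dots,G_k$, each of size $3n$. In a tiling of $G$, each block of size $3$ lies in a single $G_i$. Counting modulo $3$ shows that the first and last blocks of a $1$-tiling lie in the same $G_i$. So tilings of $G$ are obtained by shuffling the blocks of size $3$ in tilings of the $G_i$, and \eqref{eq:tiling} gives
\begin{align*}
A_G(\zeta,1)&=\frac{(kn)!}{n!^k}\prod_iA_{G_i}(\zeta,1),\\
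A_G(\zeta,\zeta^{-1})&=\frac{(kn-1)!}{(n-1)!\,n!^{k-1}}\Big(\sum_i\kappa(G_i)\Big)\prod_iA_{G_i}(\zeta,1).
\end{align*}
Thus $G$ is a gadget and $k\,\kappa(G)=\sum_i\kappa(G_i)$.

In general, expanding integers in base $-2$ writes each $z_i$ as a sum of polynomially many numbers $(-2)^r\zeta^s$. Each of these is the value of an ordinal sum of copies of $\Lambda$, $V$ and $\mathbf3$. Form the ordinal sums of these posets with the corresponding $G_i$, pad them to equal size with copies of $\mathbf3$, and take their disjoint union.
\end{proof}

The next gadget encodes the ratio $e(Q-z)/e(Q)$, which also plays a central role in \cite{ChanPak}.

\begin{lem}\label{lem:ratio}
Let $z$ be a minimal element of a poset $Q$. Let $G$ be obtained from $Q$ by substituting $\Lambda$ for $z$ and $\mathbf3$ for every other element. Then $G$ is a gadget and
\[
\kappa(G)=1-(1+2\zeta)\frac{e(Q-z)}{e(Q)}.
\]
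\end{lem}
\begin{proof}
We call the substituted posets \emph{cells}. Elements of different cells compare as the cells do in $Q$. We build a tiling by removing its blocks one at a time, so each block is an ideal of what remains.

If only whole cells have been removed, then a connected ideal of size $3$ in the remainder is a cell. So the $0$-tilings correspond to the linear extensions of $Q$, and $A_G(\zeta,1)=(1+\zeta)e(Q)\ne0$.

Now consider $1$-tilings. We claim that after each block except the last, the removed set consists of whole cells and one minimal element of a further cell, which we call \emph{open}. The two remaining elements of the open cell form a chain. The claim holds after the first block. Suppose that it holds at some stage. A connected ideal of size $3$ in the remainder is then of one of two kinds:
\begin{itemize}
\item a whole cell, all of whose predecessors have been entirely removed;
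\item the rest of the open cell together with the bottom of a cell above it, all of whose other predecessors have been entirely removed.
\end{itemize}
In the second case the block is a chain and the upper cell becomes open. This cell is not that of $z$, since $z$ is minimal. The claim follows by induction.

Thus each block but the last enters one new cell. After the first block, any new cell whose predecessors have all been entered can be entered next, in exactly one way. The last block is a chain. Listing the cells in the order in which they are entered gives a linear extension of $Q$. An extension that begins with $z$ comes from two tilings of weight $1$, one for each minimal element of $\Lambda$. Any other extension comes from one tiling, of weight $1+\zeta$. Therefore
\[
A_G(\zeta,\zeta^{-1})=2e(Q-z)+(1+\zeta)\big(e(Q)-e(Q-z)\big).
\]
The lemma follows from $1/(1+\zeta)=-\zeta$.
\end{proof}

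\begin{prop}\label{prop:linear}
With an oracle for $h$, one can decide in polynomial time whether $\sum_iz_ie(Q_i)=0$ for given posets $Q_i$ and rational numbers $z_i$.
\end{prop}
\begin{proof}
The gadget $G$ of Lemma~\ref{lem:ratio} satisfies
\[
(1+2\zeta)\big(\kappa(G)-\kappa(\mathbf3)\big)=3\,\frac{e(Q-z)}{e(Q)}.
\]
By Lemma~\ref{lem:ring} we obtain a gadget whose value is a known positive rational multiple of $e(Q-z)/e(Q)$. Delete the elements of $Q$ one at a time, always choosing a minimal one, and take the ordinal sum of the resulting gadgets. Its value is a known positive rational multiple of $1/e(Q)$. Further ordinal sums give such multiples of $\prod_{j\ne i}1/e(Q_j)$.

We may assume that some $z_i$ is nonzero. After clearing denominators, one more use of Lemma~\ref{lem:ring} gives a gadget whose value is a nonzero multiple of
\[
\sum_iz_i\prod_{j\ne i}\frac1{e(Q_j)}=\frac{\sum_iz_ie(Q_i)}{\prod_je(Q_j)}.
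\]
The construction has a bounded number of polynomial-time stages. Now apply Lemma~\ref{lem:decode}.
\end{proof}

Given $n$ three-element subsets (\emph{triples}) of a set of size $3b$, an \emph{exact cover} is a choice of $b$ triples that partition the set. Arenas, Schild and Subercaseaux \cite[Section~4]{ASS} reduced the counting of exact covers to the counting of linear extensions of posets of height two, by interpolation. We need a linear form of such a reduction, and we include a proof.

\begin{lem}\label{lem:cover}
Given $n\ge b\ge1$ triples as above, one can compute in polynomial time posets $Q_\tau$ and rational numbers $z_\tau$ such that the number $X$ of exact covers equals $\sum_\tau z_\tau e(Q_\tau)$.
\end{lem}
\begin{proof}
Put $K=n+1$. To form $Q_\tau$, start with the triples as an antichain. For each point of the ground set, add $K$ elements above the triples containing that point. Then add $\tau$ elements above all the triples. For an ordering $\pi$ of the triples, let $p_i(\pi)$ be the number of points covered by the first $i$ of them.

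The number $e(Q_\tau)/|Q_\tau|!$ is the volume of the set of order-reversing maps $Q_\tau\to[0,1]$. Integrating out the added elements, and splitting the remaining integral according to the increasing order of the values on the triples, we find that it equals
\[
F(\tau)=\sum_\pi\prod_{i=1}^n\frac1{\tau+i+Kp_i(\pi)}.
\]
The numbers $i+Kp_i(\pi)$ increase strictly with $i$ and are at most $J=n+3bK$. Hence $F(\tau)=\sum_{j=1}^J\rho_j/(\tau+j)$ for some $\rho_j\in\QQ$. Inverting a Hilbert matrix expresses each $\rho_j$ as a rational combination of $F(0),\dots,F(J-1)$.

Take $j=b+3bK$. Since $K>n$, the equation $i+Kp_i(\pi)=j$ holds exactly when $i=b$ and the first $b$ triples form an exact cover. There are $X\,b!\,(n-b)!$ such orderings. For each of them, $i+Kp_i(\pi)-j$ equals $(i-b)(1+3K)$ for $i<b$ and $i-b$ for $i>b$. Therefore $\rho_j=Xb/(-1-3K)^{b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
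Deciding whether a 3-CNF formula has a given number of satisfying assignments is $\CP$-complete \cite{Wagner}. There is a polynomial-time reduction from such formulas to exact cover by triples that preserves the number of solutions, up to a known positive factor \cite{HMRS}. So deciding whether the number $X$ of exact covers equals a given integer $X_0$ is $\CP$-complete.

By Lemma~\ref{lem:cover}, this asks whether $\sum_\tau z_\tau e(Q_\tau)-X_0\,e(\mathbf1)=0$. By Proposition~\ref{prop:linear}, it can be decided in polynomial time with an oracle for $h$. Together with Proposition~\ref{prop:formula}, this proves the formula and the equivalence. The case $X_0=0$ gives $\mathsf{NP}$-hardness.

Finally, the value of a $\#\mathsf P$ function can be guessed and then checked by a $\CP$ query. Hence Toda's theorem \cite{Toda} gives $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^h$. If $h$ can be computed in polynomial time with an oracle in $\Sigma_k^{\mathsf p}$, then $\mathsf{PH}=\Sigma_{k+1}^{\mathsf p}$.
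\end{proof}

\end{document}
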